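\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MNVPC}{\texttt{MNVPC}}
\renewcommand{\epsilon}{\varepsilon}

\title{Bootstrap percolation on rhombus tilings by counting angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2-neighbour bootstrap percolation on a tiling, infection is permanent and spreads to each tile that shares edges with two infected tiles. Esnay, Lutfalla and Theyssier proved that every rhombus tiling with finitely many edge directions is almost surely invaded, for a class of initial measures that contains all Bernoulli measures of positive density.

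We give a short proof of their theorem in its full generality. Its geometric content is one identity, which follows from Euler's formula: the angles at the free corners of a finite stable cluster add up to $2\pi$. This replaces the theory of chain-convex sets, and no property of crossings between chains is needed.
\end{abstract}

\section{Introduction}

Bootstrap percolation goes back to the work of Chalupa, Leath and Reich \cite{CLR79} on diluted magnets. A random set of vertices of a graph is infected, the infection passes to every vertex with enough infected neighbours, and one asks whether it reaches the whole graph. On $\ZZ^2$ with threshold $2$, van Enter \cite{vE87} showed that it almost surely does, at every positive density. A large infected square can only be stopped by a long healthy segment, which is unlikely to be there, and ergodicity turns a positive probability of invasion into probability one. Bushaw and Cranston \cite{BC19} adapted this argument to several tilings by regular polygons, with an explicit sequence of growing shapes for each.

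A general rhombus tiling comes with neither explicit shapes nor symmetries. Esnay, Lutfalla and Theyssier \cite{ELT24} nevertheless proved almost sure invasion on every such tiling with finitely many edge directions. Theirs is the only earlier proof that we know. Starting from the fact that two chains of rhombuses cross at most once, they show by a descent on enclosed regions and a case analysis that stable clusters are \emph{chain-convex}. They rule out finite obstacles and describe the boundaries of finite and of infinite clusters. They then count the polygons that can surround a tile, and approximate the event of being surrounded by local events.

The proof given here avoids these steps. We add up the angles at the vertices of a finite stable cluster. The resulting identity shows at once that the cluster has boundedly many corners and that it has no hole. Away from the corners, its boundary is lined by a chain. Hence, if the invasion fails, there is a long healthy chain segment near the largest infected disc around any given centre. This one statement covers finite and infinite infected regions alike, and leaves only a union bound over single chain segments.

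Several ideas are borrowed. Growth from a large seed is the strategy of \cite{vE87}. From \cite{ELT24} we take the picture of a wall made of boundedly many chain segments, the elementary Lemma~\ref{lem:decay}, the use of positive correlation to condition on a seed, and the use of distant trials in place of ergodicity. Chains are a classical tool \cite{dB81,Ken93}. The perimeter argument in Lemma~\ref{lem:finite} is folklore on the grid (see \cite{BP98,Bol06}), and the angle count is an instance of the combinatorial Gauss--Bonnet formula (see \cite{MW02}). Our contribution is to apply that count to stable clusters and to derive from it the local statement of Lemma~\ref{lem:long}. The only outside result used to prove the theorem is Euler's formula: for a finite connected plane graph, the number of vertices minus the number of edges plus the number of faces is $2$.

\paragraph*{Contents of the paper.}
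Section~\ref{sec:automaton} defines the process and the measures, and Section~\ref{sec:tilings} the tilings. Section~\ref{sec:main} proves the theorem, with the geometry in \ref{sec:geometry} and the probability in \ref{sec:probability}. Section~\ref{sec:questions} raises two questions about the hypotheses.

\section{The bootstrap automaton and its initial measures}
\label{sec:automaton}

Let $G$ be a $4$-regular graph on a countable vertex set $V$. We identify a configuration in $\{0,1\}^V$ with its set $A\subseteq V$ of infected vertices. The $2$-neighbour automaton is
\[
F(A)=A\cup\{t\in V \mid t\text{ has at least two neighbours in }A\}.
\]
A set $S$ is \emph{stable} if $F(S)=S$. The limit $A^\infty=\bigcup_n F^n(A)$ is the smallest stable set containing $A$. The \emph{invasion event} is $I=\{A \mid A^\infty=V\}$.

For a finite set $P\subseteq V$, write $[1^P]$ for the event $P\subseteq A$ and $[0^P]$ for the event $P\cap A=\emptyset$. Following \cite{ELT24}, a Borel probability measure $\mu$ on $\{0,1\}^V$ is called \MNVPC{} if it has the following three properties.
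\begin{itemize}
\item \emph{Markov.} For some $k\geq1$, the restrictions of the configuration to any two finite sets at graph distance at least $k$ are independent.
\item \emph{Non-vanishing.} For each $r$, the probability $\mu([1^B])$ is bounded away from $0$ as $B$ ranges over the balls of radius $r$ in $G$.
\item \emph{Positively correlated.} $\mu(X\cap Y)\geq\mu(X)\mu(Y)$ for all upward-closed Borel sets $X$ and $Y$.
\end{itemize}
Bernoulli measures of positive density are \MNVPC{}; for them the third property is Harris's inequality \cite{Har60}.

\begin{lemma}[Exponential decay]\label{lem:decay}
If $\mu$ is \MNVPC{}, there is $\beta\in(0,1)$ such that $\mu([0^P])\leq\beta^{|P|}$ for every finite $P\subseteq V$.
\end{lemma}

\begin{proof}
Take $\alpha\in(0,1)$ such that each vertex is infected with probability at least $\alpha$. A ball of radius $k-1$ has at most $4^k$ vertices, so we can greedily pick at least $|P|/4^k$ vertices of $P$ at mutual distance at least $k$. Their states are independent, so $\beta=(1-\alpha)^{1/4^k}$ will do.
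\end{proof}

\section{Rhombus tilings and chain segments}
\label{sec:tilings}

A \emph{rhombus tiling} $\T$ is a covering of $\RR^2$ by closed rhombuses, any two of which are disjoint or meet in a common vertex or a common full edge. As in \cite{ELT24}, there are finitely many tiles up to translation. We scale the edges to length $1$ and let $\theta>0$ be the smallest angle of a tile. Two tiles are \emph{neighbours} if they share an edge. This defines a $4$-regular graph on $V=\T$, on which we run $F$. From now on, the words \emph{vertex} and \emph{edge} refer to the tiling.

Let $D(o,r)$ be the open Euclidean disc with centre $o$ and radius $r$, and let $\T(o,r)$ be the set of tiles that meet it. A tile has diameter less than $2$ and area at least $\sin\theta$, so
\begin{equation}\label{eq:volume}
|\T(o,r)|\leq \pi(r+2)^2/\sin\theta .
\end{equation}
Any two tiles of $\T(o,r)$ are joined by a segment in $D(o,r)$ that avoids all vertices, so $\T(o,r)$ is connected in the graph of tiles. By \eqref{eq:volume}, it therefore lies in a graph ball whose radius does not depend on $o$.

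\begin{definition}[Chain segment]
A \emph{chain segment} of length $n$ is a sequence of tiles $t_1,\dots,t_n$ in which $t_i$ and $t_{i+1}$ share an edge $f_i$, and $f_{i-1}$ and $f_i$ are opposite sides of $t_i$ for $1<i<n$.
\end{definition}

The edges $f_i$ are parallel. If we draw them vertically, the segment always moves to the right or always to the left, so its tiles are distinct. The first two tiles determine the others, so at most four chain segments of length $n$ start at a given tile.

\section{Almost sure invasion on rhombus tilings}
\label{sec:main}

Fix a rhombus tiling $\T$ and put $q=2\pi/\theta$. We first show that a stable set containing a large disc either is all of $\T$ or misses a long chain segment. We then show that, given an infected disc, the second alternative is unlikely.

\subsection{Geometrical elements}
\label{sec:geometry}

A \emph{boundary edge} of a set of tiles $K$ is an edge between a tile in $K$ and a tile not in $K$. The latter is its \emph{outer tile}. The \emph{perimeter} of $K$ is the number of boundary edges. We write $U(K)$ for the union of the tiles of $K$; its topological boundary is the union of the boundary edges.

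\begin{lemma}[Finite sets stay finite]\label{lem:finite}
If $A$ is finite, then so is $A^\infty$.
\end{lemma}

\begin{proof}
Let $p$ be the perimeter of $A$. As long as the current set is not stable, add one tile that has at least two neighbours in it. This removes at least two boundary edges and creates at most two, so the perimeter stays at most $p$. The projection of the current union on either coordinate axis is covered by that of its boundary, so it has measure at most $p$. The area thus stays at most $p^2$, and the process stops at a finite stable set containing $A$.
\end{proof}

\begin{definition}[Clusters and corners]
A \emph{cluster} is a finite non-empty stable set $K$ such that $U(K)$ is connected. (Contact at a vertex is enough for this.) A \emph{corner} of $K$ is a pair $(t,v)$, where $t\notin K$ is a tile and $v$ is a vertex of $t$ lying in $U(K)$. Its \emph{angle} is the angle of $t$ at $v$. The corner is \emph{free} if neither of the two sides of $t$ at $v$ is a boundary edge.
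\end{definition}

For example, a rectangle in the square grid has four free corners, in the four squares that touch it diagonally. We use stability in the following form:
\begin{equation}\label{eq:stable}
\text{at a corner $(t,v)$, at most one side of $t$ at $v$ is a boundary edge.}
\end{equation}

\begin{lemma}[Angle count]\label{lem:angles}
Let $K$ be a cluster, and let $h$ be the number of connected components of $\RR^2\setminus U(K)$. The angles of the free corners of $K$ add up to $2\pi(2-h)$.
\end{lemma}

\begin{proof}
Let $K$ have $n_0$ vertices, $n_1$ edges, $n_2$ tiles and perimeter $p$. The vertices and edges form a connected plane graph with $n_2+h$ faces, so Euler's formula gives $n_0-n_1+n_2=2-h$. Counting the sides of the tiles gives $p=2n_1-4n_2$.

The total angle around the $n_0$ vertices is $2\pi n_0$. The tiles of $K$ account for $2\pi n_2$, and the corners for the rest. Each boundary edge gives two corners, those of its outer tile at its two ends. Their angles add up to $\pi$, since they are consecutive angles of a rhombus. By \eqref{eq:stable}, every non-free corner arises exactly once in this way. The angle left for the free corners is
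\[
2\pi n_0-2\pi n_2-\pi p=2\pi(n_0-n_1+n_2)=2\pi(2-h).\qedhere
\]
\end{proof}

\begin{lemma}[Following the boundary]\label{lem:follow}
Let $y$ be a point on a boundary edge of a cluster $K$. There are a chain segment $t_1,\dots,t_m$ of outer tiles, and vertices $v_i\in t_i$ with $|v_i-y|\leq i$, such that $v_m$ is the vertex of a free corner.
\end{lemma}

\begin{proof}
Let $e_1$ be a boundary edge containing $y$, with outer tile $t_1$, and let $v_1$ be one of its ends. Given a boundary edge $e_i$ with outer tile $t_i$ and end $v_i$, let $f_i$ be the other side of $t_i$ at $v_i$, and let $t_{i+1}$ be the tile across $f_i$ (Fig.~\ref{fig:follow}). By \eqref{eq:stable}, $f_i$ is not a boundary edge. So $t_{i+1}\notin K$, and $(t_{i+1},v_i)$ is a corner.

If this corner is free, stop with $m=i$. Otherwise the side of $t_{i+1}$ at $v_i$ other than $f_i$ is a boundary edge $e_{i+1}=v_iv_{i+1}$, and we continue. Then $f_{i+1}$ is opposite to $f_i$ in $t_{i+1}$, so the tiles form a chain segment. In particular they are distinct, and the process stops because $K$ has finitely many outer tiles. Edges have length $1$, so $|v_i-y|\leq i$.
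\end{proof}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.7,font=\small]
\fill[gray!25] (0,0)--(1,0)--(1.866,0.5)--(2.806,0.158)--(3.148,-0.782)--(0,-0.782)--cycle;
\fill[black!60] (2.806,0.158)--++(30:0.25) arc (30:90:0.25)--cycle;
\draw (0,0)--(0,1)--(1,1)--(1.866,1.5)--(2.806,1.158)--(3.672,1.658)--(3.672,0.658)--(2.806,0.158);
\draw (1,0)--(1,1) (1.866,0.5)--(1.866,1.5) (2.806,0.158)--(2.806,1.158);
\draw[very thick] (0,0)--(1,0)--(1.866,0.5)--(2.806,0.158)--(3.148,-0.782);
\fill (1,0) circle (0.035) (1.866,0.5) circle (0.035) (2.806,0.158) circle (0.035) (0.35,0) circle (0.035);
\node at (0.45,0.5) {$t_1$}; \node at (1.43,0.75) {$t_2$};
\node at (2.34,0.83) {$t_3$}; \node at (3.24,0.91) {$t_4$};
\node at (0.88,0.72) {$f_1$};
\node at (0.35,-0.17) {$y$}; \node at (1,-0.17) {$v_1$};
\node at (1.88,0.3) {$v_2$}; \node at (2.68,0.02) {$v_3$};
\node at (1.7,-0.45) {$K$};
\end{tikzpicture}
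\caption{A chain segment lines the boundary (thick) until it reaches a free corner, here $(t_4,v_3)$.}
\label{fig:follow}
\end{figure}

\begin{corollary}[Few corners, no holes]\label{cor:cluster}
A cluster $K$ has at most $q$ free corners, and $\RR^2\setminus U(K)$ is connected.
\end{corollary}

\begin{proof}
As $K$ is finite and non-empty, $h\geq1$ and there is a boundary edge. By Lemma~\ref{lem:follow} there is a free corner, so $2\pi(2-h)>0$ and $h=1$. The free angles therefore add up to $2\pi$, and each is at least $\theta$.
\end{proof}

The next lemma applies to infinite stable sets too. We cut out a cluster, and follow its boundary from a point far from all its free corners.

\begin{lemma}[Long healthy segment]\label{lem:long}
Let $o\in\RR^2$, let $N\geq1$ be an integer, and let $S\neq\T$ be a stable set containing $\T(o,3qN)$. For some $n\geq N$, the set $\T(o,18qn)\setminus S$ contains a chain segment of length $n$.
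\end{lemma}

\begin{proof}
Among the points of the tiles outside $S$, let $x$ be one nearest to $o$. Put $r=|x-o|$ and $n=\lfloor r/(3q)\rfloor$. Then $n\geq N$ and $3qn\leq r\leq 6qn$.

The set $S'=(S\cap\T(o,3r))^\infty$ is contained in $S$, and is finite by Lemma~\ref{lem:finite}. Let $K$ be the set of tiles forming the connected component of $o$ in $U(S')$. A tile of $S'$ with a neighbour in $K$ belongs to $K$. Hence $K$ is a cluster, and
\begin{equation}\label{eq:outer}
\text{no outer tile of $K$ belongs to $S\cap\T(o,3r)$.}
\end{equation}

There are at most $q$ free corners, and $q$ intervals of length $2n$ cannot cover $(0,r)$. So we can choose $\rho\in(0,r)$ that differs by more than $n$ from $|v-x|$ for every free corner $(t,v)$. Consider the circle with centre $x$ and radius $\rho$. It meets $U(K)$, which contains $D(o,r)$. It also meets $\RR^2\setminus U(K)$, because this set is connected, is unbounded, and contains the interior of a tile through $x$. The circle therefore meets a boundary edge of $K$ at some point $y$.

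By the choice of $\rho$, the point $y$ is at distance more than $n$ from the vertex of every free corner. So the chain segment of Lemma~\ref{lem:follow} has length $m>n$. For $i\leq n$ we have $|v_i-o|\leq n+\rho+r<3r$. Thus $t_1,\dots,t_n$ lie in $\T(o,3r)\subseteq\T(o,18qn)$, and by \eqref{eq:outer} none of them is in $S$.
\end{proof}

\subsection{Probabilistic conclusion}
\label{sec:probability}

Fix an \MNVPC{} measure $\mu$. Let $Z_{o,N}$ be the event that all the tiles of the \emph{seed} $\T(o,3qN)$ are initially infected.

\begin{lemma}[Large seeds rarely fail]\label{lem:seed}
There is a sequence $\epsilon_N\to0$ such that $\mu(Z_{o,N}\setminus I)\leq\epsilon_N\,\mu(Z_{o,N})$ for all $o$ and $N$.
\end{lemma}

\begin{proof}
Let $W$ be the event that, for some $n\geq N$, the set $\T(o,18qn)$ contains a chain segment of length $n$ with no initially infected tile. By \eqref{eq:volume} and Lemma~\ref{lem:decay},
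\[
\mu(W)\leq\epsilon_N:=\frac{4\pi}{\sin\theta}\sum_{n\geq N}(18qn+2)^2\beta^n,
\]
which is the tail of a convergent series. Lemma~\ref{lem:long}, applied to $S=A^\infty$, gives $Z_{o,N}\setminus I\subseteq Z_{o,N}\cap W$. Both $Z_{o,N}$ and the complement of $W$ are upward-closed, so $\mu(Z_{o,N}\cap W)\leq\mu(Z_{o,N})\,\mu(W)$.
\end{proof}

\begin{theorem}[Esnay, Lutfalla and Theyssier \cite{ELT24}]\label{thm:main}
For $2$-neighbour bootstrap percolation on any rhombus tiling with finitely many edge directions, every \MNVPC{} measure $\mu$ satisfies $\mu(I)=1$.
\end{theorem}

\begin{proof}
Fix $N\geq 1$ and $\lambda>0$. Tiles have bounded diameter, so we can choose points $o_1,o_2,\dots$ whose seeds are at mutual graph distance at least $k$. The events $Z_{o_i,N}$ are then independent. Their probabilities $p_i$ are bounded away from $0$, because the seeds lie in graph balls of a common radius. So there is $m$ with $\lambda\leq p_1+\dots+p_m\leq\lambda+1$.

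If the invasion fails, then either none of the first $m$ events occurs, or the configuration lies in $Z_{o_i,N}\setminus I$ for some $i\leq m$. By Lemma~\ref{lem:seed},
\[
1-\mu(I)\leq\prod_{i=1}^m(1-p_i)+\epsilon_N\sum_{i=1}^m p_i\leq e^{-\lambda}+(\lambda+1)\epsilon_N .
\]
Let $N\to\infty$, and then $\lambda\to\infty$.
\end{proof}

In particular, the critical probability for Bernoulli measures is $0$.

\begin{remark}[Two extensions]\label{rem:extensions}
The proof gives slightly more, with no change. First, the finiteness of the set of directions served only to make $\theta$ positive. The theorem thus holds on every edge-to-edge tiling by unit rhombuses whose angles are bounded away from $0$.

Second, it holds for the \emph{modified} rule, in which a tile needs infected neighbours across two \emph{consecutive} sides. Indeed, a newly infected tile still has at least two infected neighbours, as Lemma~\ref{lem:finite} requires. Components of stable sets are still stable, and they still satisfy \eqref{eq:stable}.
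\end{remark}

\section{Open questions}
\label{sec:questions}

Positive correlation is used only in the last line of Lemma~\ref{lem:seed}. The Markov property does not directly replace it there, since the healthy segment may run along the seed.

\begin{question}[Positive correlation]
Does Theorem~\ref{thm:main} hold for every Markov and non-vanishing measure?
\end{question}

The lower bound on the angles controls both the number of free corners and the number of tiles in a disc. Remark~\ref{rem:extensions} says nothing when it fails.

\begin{question}[Flat rhombuses]
Which rhombus tilings with arbitrarily small angles have critical probability $0$?
\end{question}

\begin{thebibliography}{CLR79}

\bibitem[BP98]{BP98}
J.~Balogh and G.~Pete.
Random disease on the square grid.
\emph{Random Structures Algorithms} 13 (1998), 409--422.

\bibitem[Bol06]{Bol06}
B.~Bollob\'as.
\emph{The Art of Mathematics: Coffee Time in Memphis}.
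Cambridge University Press, 2006.

\bibitem[dB81]{dB81}
N.~G. de Bruijn.
Algebraic theory of Penrose's non-periodic tilings of the plane, I, II.
\emph{Indag. Math.} 43 (1981), 39--66.

\bibitem[BC19]{BC19}
N.~Bushaw and D.~W. Cranston.
A note on bootstrap percolation thresholds in plane tilings using regular polygons.
\emph{Australas. J. Combin.} 74 (2019), 486--497.

\bibitem[CLR79]{CLR79}
J.~Chalupa, P.~L. Leath and G.~R. Reich.
Bootstrap percolation on a Bethe lattice.
\emph{J. Phys. C} 12 (1979), L31--L35.

\bibitem[vE87]{vE87}
A.~C.~D. van Enter.
Proof of Straley's argument for bootstrap percolation.
\emph{J. Stat. Phys.} 48 (1987), 943--945.

\bibitem[ELT24]{ELT24}
S.~Esnay, V.~Lutfalla and G.~Theyssier.
Bootstrap percolation on rhombus tilings.
arXiv:2409.02520, 2024.

\bibitem[Har60]{Har60}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
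\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem[Ken93]{Ken93}
R.~Kenyon.
Tiling a polygon with parallelograms.
\emph{Algorithmica} 9 (1993), 382--397.

\bibitem[MW02]{MW02}
J.~P. McCammond and D.~T. Wise.
Fans and ladders in small cancellation theory.
\emph{Proc. London Math. Soc.} 84 (2002), 599--644.

\end{thebibliography}
\end{document}
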